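\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Unmarked finite type invariants and inversion]
{Unmarked finite type invariants and\\ the inversion of links and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that the Campbell-Hausdorff invariants of links are of finite type with respect to marked singular links. We remove the marks: for any prime $p$, these invariants are determined by ordinary finite type invariants with values in $\Fp$. We show that ordinary finite type invariants detect the non-invertibility of closed links with two components over $\Fp$, and with three or more components over $\Z$. Six components were needed before. Lin's conjecture that rational Vassiliev invariants do not detect the inversion of a knot was known through four loops; we prove it through seven. The full conjecture, and the rational problem for two components, remain open.
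\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants take the same value on a link $L$ and on its inverse $-L$, in which every component is reversed. Milnor's $\bar\mu$-invariants and Papadima's Campbell-Hausdorff invariants \cite{Pa} can tell the two apart, but they have an indeterminacy and do not take values in a fixed abelian group. To compare them with finite type invariants, Lin \cite{L1} put a mark on each component of a singular link, and proved that the Campbell-Hausdorff invariants are of finite type in the resulting modified sense. Other modifications, in which the linking numbers are held fixed, are studied in \cite{Ap,Me1}.

Much less is known with the ordinary definition. Lin \cite{L3} later constructed a finite type invariant which detects the inversion of links with six or more components. Duzhin and Karev \cite{DK} did the same for string links with two components, and asked about closed links with two components. We know of no earlier result for closed links with fewer than six components.

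We first show that the marks are unnecessary if one allows finite coefficients. For any one prime $p$, ordinary $\Fp$-valued finite type invariants determine all the Campbell-Hausdorff invariants (Theorem 3.1). In particular they detect the inversion of closed links with two components (Theorem 4.1). For three or more components we do this with an integer-valued invariant (Theorem 4.2). As in \cite{L3}, it is a polynomial in the Milnor numbers of a string link. We obtain it by treating one component as if it were the axis of a closed braid.

For knots, Lin conjectured in \cite{L1} that Vassiliev invariants do not detect inversion. Over $\Q$, this says that every connected Jacobi diagram with an odd number of legs is zero. Moskovich and Ohtsuki \cite{MO} proved it for diagrams with three loops, and Kuperberg \cite{Ku} recently proved it for four. An earlier argument of Dasbach for six loops has a gap; see \cite{MO}. Kneissler \cite{Kn} checked the conjecture by computer through degree twelve. We prove it for at most seven loops and any number of legs (Theorem 5.1). The proof regards a maximal family of disjoint cycles in a diagram as the components of a link, and needs no computer. We do not settle the conjecture in general.

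Section 2 collects the results we quote. The marks are removed in Section 3. Links are treated in Section 4 and knots in Section 5, which is independent of Sections 3 and 4. Section 6 gives an example and says what is left open.

\section{Background}

\subsection{String links and the Campbell-Hausdorff invariants}

Links in $S^3$ are ordered and oriented. Let $G$ be the group of a link with $n$ components, and let $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$ be its lower central series. A quotient of $G$ is \emph{structured} by the images of the $n$ meridian-longitude pairs, each pair being defined up to conjugation.

Let $F$ be free on $x_1,\dots,x_n$. A string link $\sigma$ has zero-framed longitudes $l_j\in F/\Gamma_{s+1}F$, compatible as $s$ varies. The \emph{Milnor number} $\mu_\sigma(i_1\dots i_mj)\in\Z$ is the coefficient of $X_{i_1}\cdots X_{i_m}$ in the Magnus expansion of $l_j$.

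\begin{theorem}[\cite{Mi,HL}]
Let $L$ be the closure of $\sigma$.
\begin{enumerate}
\item The structured group $G/\Gamma_{s+1}G$ is obtained from $F/\Gamma_{s+1}F$ by making each $l_i$ commute with $x_i$. The coset $\bar\mu(I)=\mu_\sigma(I)+\Delta(I)\Z$ depends only on $L$. Here $\Delta(I)$ is the greatest common divisor of the $\mu_\sigma(J)$, for $J$ a cyclic permutation of a proper subsequence of $I$.
\item The automorphism $x_i\mapsto l_ix_il_i^{-1}$ fixes $x_1\cdots x_n$. Hence any one of the $n$ relations in {\rm(1)} follows from the others.
\item Let $a_1,\dots,a_n$ be elements of degree $m\geq2$ in the free Lie ring, with $\sum[a_i,x_i]=0$. Then some string link has longitudes $l_i\in\Gamma_mF$ with leading terms $a_i$.
\end{enumerate}
\end{theorem}

Let $\LL$ be the free nilpotent $\Q$-Lie algebra of class $s$ on $x_1,\dots,x_n$, $y_1,\dots,y_n$, and let $\LL_j$ be its part of degree $j$ in the $y$'s. In a Lie algebra we write $x_i$ for the logarithm of the meridian, and we put $\lambda_i=\log l_i\in\LL_0$. The coefficients of $\lambda_i$ are polynomials in the Milnor numbers. Define a derivation by
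$$\partial x_i=0,\qquad \partial y_i=[\lambda_i,x_i].$$
Then $\mathfrak g_s(L)=\LL_0/\partial\LL_1$ is the Mal'cev Lie algebra of $G/\Gamma_{s+1}G$, structured by the pairs $(x_i,\lambda_i)$. Let $U$ be the unipotent algebraic group of automorphisms of $\LL$ which preserve each $\LL_j$ and induce the identity on the abelianization. The \emph{Campbell-Hausdorff invariant} $CH^{(s)}(L)$ is the orbit of $\partial$ under conjugation by $U(\Q)$. It depends only on $L$ \cite{Pa}.

\subsection{Finite type invariants and Jacobi diagrams}

An invariant with values in an abelian group has \emph{order} $\leq m$ if its alternating sum over the resolutions of every singular link with $m+1$ double points is zero. It is of \emph{finite type} if this holds for some $m$. No marks are involved. The same definition applies to string links.

\begin{theorem}[Bar-Natan \cite{Ba2}, Lin \cite{L2}]
The string link invariant $\mu_\sigma(I)$ has order $\leq|I|-1$.
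\end{theorem}

\begin{lemma}
Let $v$ be a link invariant with values in a commutative ring. If its value on the closure of $\sigma$ is a fixed polynomial in finitely many Milnor numbers of $\sigma$, then $v$ is of finite type.
\end{lemma}

\begin{proof}
The order of a product is at most the sum of the orders. Every singular link is the closure of a singular string link, and taking closures commutes with resolving double points.
\end{proof}

Let $\PP_{g,\ell}$ be the rational vector space of connected Jacobi diagrams with first Betti number $g$ (the number of \emph{loops}) and $\ell$ legs, modulo the AS and IHX relations. The logarithm of the Kontsevich integral of a knot has components in the spaces $\PP_{g,\ell}$, and inversion multiplies them by $(-1)^\ell$. Lin's conjecture over $\Q$ is equivalent to the vanishing of $\PP_{g,\ell}$ for all $g$ and all odd $\ell$ \cite{Ba1}.

\begin{theorem}[Vogel \cite{Vo}]
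Let $\xi$ be a linear combination of connected diagrams with $h$ loops and three numbered ends, antisymmetric in the ends. The result of replacing a trivalent vertex of a connected diagram by $\xi$ does not depend on the vertex. This defines a linear map $\PP_{g,\ell}\to\PP_{g+h,\ell}$ whenever $2g-2+\ell>0$.
\end{theorem}

\section{Finite type invariants determine the Campbell-Hausdorff invariants}

Fix a prime $p$.

\begin{lemma}
Let $Q$ be a finite $p$-group quotient of $F$, and let $v$ be an $\Fp$-valued link invariant. If its value on the closure of $\sigma$ depends only on the images of the longitudes of $\sigma$ in $Q$, then $v$ is of finite type.
\end{lemma}

\begin{proof}
The augmentation ideal of $\Fp[Q]$ is nilpotent. So there is an $N$ such that the image of an element of $F$ in $Q$ is determined by the residues mod $p$ of its Magnus coefficients of degree $<N$. Thus $v$ is a function of the residues of finitely many Milnor numbers. Every function on a subset of $\Fp^M$ is the restriction of a polynomial, so Lemma 2.1 applies.
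\end{proof}

Let $G[s]$ be the quotient of $G$ by $\Gamma_{s+1}G$ and all $p^s$-th powers. It is a finite $p$-group.

\begin{theorem}
\begin{enumerate}
\item Every $\Fp$-valued function of the isomorphism class of the structured group $G[s]$ is a finite type link invariant. So is every $\Fp$-valued function of the coset $\bar\mu(I)+p^r\Z$.
\item If all $\Fp$-valued finite type invariants agree on $L$ and $L'$, then $CH^{(s)}(L)=CH^{(s)}(L')$ for every $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use Theorem 2.1(1) and Lemma 3.1. In the first case take $Q=F[s]$. In the second, let $Q$ be the image of $F$ under the Magnus expansion, reduced mod $p^r$ and truncated in degree $|I|$.

For (2), apply (1) to characteristic functions. For each $s$ there is then an isomorphism $G[s]\to G'[s]$, together with $n$ conjugating elements which match the peripheral pairs. These data form an inverse system of non-empty finite sets. Hence the structured pro-$p$ completions of $G$ and $G'$ are isomorphic. Passing to the nilpotent quotients of class $s$ and then to their Lie algebras, we get an isomorphism
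$$\mathfrak g_s(L)\otimes\Q_p\longrightarrow\mathfrak g_s(L')\otimes\Q_p,\qquad (x_i,\lambda_i)\longmapsto e^{\ad a_i}(x_i,\lambda_i').$$
Lift $a_i$ to $\LL_0\otimes\Q_p$ and define an automorphism $u$ of this algebra by $u(x_i)=e^{\ad a_i}x_i$. Then $u(\lambda_i)=e^{\ad a_i}(\lambda'_i+\partial'b_i)$ for some $b_i\in\LL_1\otimes\Q_p$. Extend $u$ by
$$u(y_i)=e^{\ad a_i}\bigl(y_i+[b_i,x_i]\bigr).$$
Now $u\in U(\Q_p)$ and $u\partial=\partial'u$.

The $\Q$-variety $\{u\in U: u\partial=\partial'u\}$ is therefore non-empty. It is a torsor under the stabilizer of $\partial$, which is unipotent. A torsor under a unipotent group over a field of characteristic zero has a rational point \cite[III.2.1]{Se}. So $\partial$ and $\partial'$ lie in one orbit of $U(\Q)$.
\end{proof}

Part (2) uses invariants of unbounded order. This is unavoidable, since the $\Fp$-valued invariants of bounded order divide the $n$-component links into finitely many classes.

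\section{Finite type invariants detect the inversion of links}

Let $\mathfrak f$ be the free nilpotent $\Q$-Lie algebra of class $9$ on $u_1,u_2$. As in \cite{AT}, a derivation $\delta$ is \emph{special} if $\delta u_i=[a_i,u_i]$ for some $a_i\in\mathfrak f$, and $\delta(u_1+u_2)=0$. The special derivations form a Lie algebra $\mathfrak s=\mathfrak s_1\oplus\dots\oplus\mathfrak s_8$, graded by the degree of the $a_i$. The group $\exp\mathfrak s$ consists of the automorphisms which conjugate each $u_i$ and fix $u_1+u_2$.

The space $\mathfrak s_1$ is spanned by $\ad(u_1+u_2)$, which is central in $\mathfrak s$. For $m\geq2$, the space $\mathfrak s_m$ is the kernel of the surjection $\mathfrak f_m\oplus\mathfrak f_m\to\mathfrak f_{m+1}$ given by $(a_1,a_2)\mapsto\sum[a_i,u_i]$. Witt's formula gives
$$\begin{array}{c|ccccccccc}
m&1&2&3&4&5&6&7&8&9\\ \hline
\dim\mathfrak f_m&2&1&2&3&6&9&18&30&56\\
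\dim\mathfrak s_m&1&0&1&0&3&0&6&4&
\end{array}$$
So the part of $[\mathfrak s,\mathfrak s]$ of degree $8$ is $[\mathfrak s_3,\mathfrak s_5]$, and has dimension at most $3$. Choose a linear form $\varphi\neq0$ on $\mathfrak s$ which vanishes on $[\mathfrak s,\mathfrak s]$ and on $\mathfrak s_m$ for $m<8$. It is invariant under conjugation by $\exp\mathfrak s$.

Choose also $\delta_0\in\mathfrak s_8$, given by integral $a_1,a_2$, with $\varphi(\delta_0)\neq0$. Let $\tau$ be a string link with two components which realizes $a_1,a_2$ as in Theorem 2.1(3).

\begin{theorem}
For every prime $p$, some $\Fp$-valued finite type invariant distinguishes a closed link with two components from its inverse.
\end{theorem}

\begin{proof}
Let $L$ be the closure of $\tau$. Its Milnor numbers of length $\leq8$ vanish, and some $\bar\mu(I)$ of length $9$ is a non-zero integer. Inverting all meridians and longitudes multiplies this integer by $(-1)^9$. If $p^r$ does not divide $2\bar\mu(I)$, the cosets $\bar\mu(I)+p^r\Z$ of $L$ and $-L$ differ. Apply Theorem 3.1(1).
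\end{proof}

Now let $L=L_0\cup L_1\cup L_2$ be the closure of $\sigma$. Put $\mathfrak g=\mathfrak g_9(L)$ and $b_i=\operatorname{lk}(L_0,L_i)$ for $i=1,2$. Let $\mathfrak k$ be the kernel of the homomorphism $\mathfrak g\to\Q$ given by linking with $L_0$. We call a quantity \emph{regular} if it is a fixed polynomial over $\Q$ in $1/b_1$, $1/b_2$ and finitely many Milnor numbers of $\sigma$.

\begin{lemma}
Suppose $b_1b_2\neq0$. Then $\mathfrak k$ is free nilpotent of class $9$ on $x_1,x_2$. In these generators, $\lambda_0\in\mathfrak k$ and $\ad x_0|_{\mathfrak k}$ have regular coefficients.
\end{lemma}

\begin{proof}
For $i=1,2$ write $\lambda_i=b_ix_0+\nu_i$, with $\nu_i$ in the ideal of $\LL_0$ generated by $x_1,x_2$. Let $\mathfrak f'$ be free nilpotent of class $9$ on $x_1,x_2$. If $\delta$ is a derivation of $\mathfrak f'$ which raises degrees, then $\mathfrak f'\rtimes_\delta\Q x_0$ is nilpotent of class $9$. Let $\nu_i(\delta)\in\mathfrak f'$ be the value of $\nu_i$ there. The relations $[\lambda_i,x_i]=0$ for $i=1,2$ hold in this algebra exactly when
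$$\delta x_i=-b_i^{-1}[\nu_i(\delta),x_i].$$
The part of $\nu_i(\delta)$ of degree $m$ involves only the parts of $\delta$ of degree $<m$. So these equations determine $\delta$ recursively, with regular coefficients. By Theorem 2.1(2), the third relation holds as well. We obtain a surjection $\mathfrak g\to\mathfrak f'\rtimes_\delta\Q x_0$.

On the other hand, the relations make $[x_0,x_i]$ a multiple of $[x_1,x_2]$ in the associated graded algebra of $\mathfrak g$. That algebra is thus spanned by $x_0$ and Lie words in $x_1,x_2$. Hence $\dim\mathfrak g\leq\dim\mathfrak f'+1$, and the surjection is an isomorphism.
\end{proof}

\begin{theorem}
For every $n\geq3$ there is a non-zero integer-valued finite type invariant $v$ of closed links with $n$ components such that $v(-L)=-v(L)$. It depends only on the structured group $G/\Gamma_{10}G$.
\end{theorem}

\begin{proof}
By passing to a sublink we may assume $n=3$. Suppose first that $b_1b_2\neq0$.

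Call $(u_1,u_2)$ \emph{adapted} if $u_i$ is conjugate to $b_ix_i$ in $\mathfrak g$ and $u_1+u_2=\lambda_0$. Since $\mathfrak g=\mathfrak k+\Q\lambda_i$ and $\lambda_i$ commutes with $x_i$, the conjugating elements can be taken in $\exp\mathfrak k$. The linear part of $\lambda_0$ is $b_1x_1+b_2x_2$, and every homogeneous element of $\mathfrak k$ of degree $\geq2$ has the form $[c_1,x_1]+[c_2,x_2]$. Choose $(c_1,c_2)$ once and for all as a linear function of that element. Correcting $(b_1x_1,b_2x_2)$ by conjugations, one degree at a time, we obtain an adapted pair with regular coefficients.

An adapted pair identifies $\mathfrak k$ with $\mathfrak f$. Under this identification $\ad x_0$ is special. Indeed, $[x_0,\lambda_0]=0$, and $u_i$ commutes with a conjugate of $\lambda_i/b_i$, which lies in $x_0+\mathfrak k$. Put
$$\psi(L)=\varphi(\ad x_0).$$
Two adapted pairs differ by an element of $\exp\mathfrak s$, so they give the same value. Replacing $(x_0,\lambda_0)$ by a conjugate pair conjugates the whole construction. Hence $\psi$ is an invariant of the structured Lie algebra $\mathfrak g$, and it is regular.

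Choose positive integers $C,N$ so that $C(b_1b_2)^N\psi$ is a polynomial in the Milnor numbers which has integer coefficients and is divisible by $b_1b_2$. Call this polynomial $v$. It vanishes when $b_1b_2=0$, so it is an invariant of all links with three components. It is of finite type by Lemma 2.1.

The link $-L$ has the same $b_i$, and has peripheral pairs $(-x_i,-\lambda_i)$. The pair $(-u_1,-u_2)$ is adapted for it. Writing $\ad(-x_0)$ in these generators multiplies the part of degree $m$ by $(-1)^{m+1}$. Since $\varphi$ sees only degree $8$, we get $v(-L)=-v(L)$.

Finally, let $L_1\cup L_2$ be the closure of $\tau$ and let $L_0$ be its axis. Then $b_1=b_2=1$, and the longitude of $L_i$ is the product of the meridian of $L_0$ and the $i$-th longitude of $\tau$. So $[x_0,x_i]=-[a_i,x_i]$. A derivation of degree $8$ is unaffected by the passage to adapted generators. Therefore $\psi(L)=-\varphi(\delta_0)\neq0$.
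\end{proof}

\section{Seven loops do not detect the inversion of knots}

\subsection{Wheels}

We write diagrams as tensors in a metrized Lie algebra. This is only notation, and every identity below follows from AS and IHX. All legs carry the label $x$ and are called \emph{hairs}. An edge is $\langle a,b\rangle$, and a trivalent vertex is $f(a,b,c)=\langle[a,b],c\rangle$. An \emph{$m$-tensor} is a linear combination of diagrams which have hairs and $m$ further numbered ends. We call $1$-tensors \emph{vectors} and $2$-tensors \emph{operators}. Thus $x$ is a vector, and the operator $X=\ad x$ is an edge carrying one hair.

For a tensor $T$, let $T'$ be the sum of all ways of turning one hair into a new end. The IHX relation gives
\begin{equation}
T'([z,x],a_1,\dots,a_m)+\sum_iT(a_1,\dots,[z,a_i],\dots,a_m)=0.
\end{equation}
For a vector $v$ this reads $\ad v=v'X$, so $[v,x]=0$. Putting $z=v$ in (5.1), we get
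\begin{equation}
\sum_iT(a_1,\dots,[v,a_i],\dots,a_m)=0.
\end{equation}
In particular $\ad v$ commutes with every operator, and any two vectors commute. The last fact is the vanishing of $Y$-bridges in \cite{Ku}.

Let $P=\tr X^n$, which is zero for odd $n$. Its $m$-th derivative $P_m$ is a symmetric $m$-tensor, which we call a \emph{wheel} of length $n$. For wheels, (5.1) is the link relation of \cite{BGRT}.

Exchanging two neighbouring edges attached to a cycle changes a diagram by one in which that cycle is shorter. So a diagram with $k$ disjoint cycles is a multiple of the diagram in which they are replaced by wheels, plus diagrams with $k$ disjoint cycles of smaller total length. By induction, it is a linear combination of diagrams with $k$ wheels.

A trivalent vertex outside the wheels will be called a \emph{node}. There are $2g-2+\ell$ trivalent vertices in all, and wheels have even length. Hence \emph{if $\ell$ is odd, the number of nodes is odd}.

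\subsection{Diagrams with many disjoint cycles}

The next lemma holds for every $g$.

\begin{lemma}
Let $\ell$ be odd. A diagram with $k\geq g-2$ disjoint cycles is zero in $\PP_{g,\ell}$.
\end{lemma}

\begin{proof}
We may assume that the cycles are wheels. Contracting them to points gives a graph with first Betti number $g-k\leq2$. If it is a tree, the three branches at any node are vectors, and the diagram is zero. Otherwise, removing all hanging trees leaves a \emph{core}, which is a circle, a dumbbell, a figure eight or a theta graph.

A hanging tree is a vector, and it is zero if it contains a node. So each one is a hair or a tree $v$ made of wheels. If such a $v$ hangs at a node, replace $\ad v$ by $v'X$. We may therefore assume that the trees of wheels hang only at wheels of the core. For a wheel of the core with hanging trees $v_1,\dots,v_r$, write
$$A_m(a_1,\dots,a_m)=P_{r+m}(v_1,\dots,v_r,a_1,\dots,a_m).$$
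We call the symmetric operator $A=A_2$ a \emph{letter}. Each edge of the core carries a word in $X$ and letters. If $A^j$ denotes $A$ with $v_j$ omitted, (5.1) gives
\begin{equation}
\begin{split}
A_{m+1}(Xz,a_1,\dots,a_m)={}&\sum_iA_m(a_1,\dots,[z,a_i],\dots,a_m)\\
&-\sum_jA^j_{m+1}([v_j,z],a_1,\dots,a_m).
\end{split}
\end{equation}
Since $\ad v_j=v_j'X$, the terms of the last sum have more wheels on the core. We argue by descending induction on the number of wheels on the core. These terms may then be discarded, which we indicate by $\equiv$.

For $m=1$, (5.3) says $AX=\ad A_1-\sum_jA^j\ad v_j$. By (5.2) and induction on $r$, it follows that $X[A,B]=0$ for every operator $B$. Let $\mathcal I$ be the ideal generated by commutators in the algebra of words. Then $X\mathcal I=0$, and so $(\ad v)\mathcal I=0$ for every vector $v$.

\smallskip
\emph{Cores other than the theta graph.} A word $u$ of even degree in $X$ is congruent to its transpose modulo $\mathcal I$. As $\ad v$ is skew, $\tr((\ad v)u)=0$. With $v=x$ this settles the circle.

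In a dumbbell, a hair on the bar gives zero. So we may assume that one of the two loops contains an odd number of nodes. If its branch point is a wheel, the loop carries a hair, and (5.3) with $m=2$ turns the branch point into a node. The diagram is then again of the form $\tr((\ad v)u)$ with $u$ of even degree in $X$.

A figure eight carries a hair, and (5.3) with $m=3$ reduces it to dumbbells and theta graphs.

\smallskip
\emph{The theta graph.} A superscript $[i]$ will mean that an operator is attached at the $i$-th end of a $3$-tensor. For $m=2$, (5.3) reads
\begin{equation}
X^{[1]}A_3\equiv(A^{[3]}-A^{[2]})f,
\end{equation}
and similarly after cyclic permutation of the ends. Let $C$ be another letter. Apply (5.2) to $A_3$ with $\ad C_1\equiv XC$, and then use (5.4). This gives
\begin{equation}
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,A^{[\pi(1)]}C^{[\pi(2)]}f\equiv0.
\end{equation}
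By (5.4) we are reduced to two cases:
\begin{itemize}
\item[(i)] both branch points are nodes, and the edges carry an odd number of hairs;
\item[(ii)] one branch point is a node, the other is a wheel $B_3$, and the edges carry no hairs.
\end{itemize}

Suppose that the first edge carries an element of $\mathcal I$. A hair on that edge gives zero. So a letter may be moved through a branch node from the second edge to the third, by (5.4). A hair may be moved in the same way with a change of sign, by (5.2). In (5.5), the four terms with a letter on the first edge now cancel. The other two say that letters on the third edge commute.

Consequently, interchanging the words on the second and third edges multiplies the diagram by $-1$ in case (i) and by $+1$ in case (ii). The symmetry of the branch points gives the opposite sign in each case. The diagram is therefore zero. \emph{We may thus assume that the letters on each edge commute.}

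In case (i), exchanging the two nodes transposes the three words. This multiplies the diagram by $-1$, so it is zero.

In case (ii), put $A(z)=\sum_i z_iA^{[i]}$ for $z\in\Q^3$. The diagram is the contraction of $B_3$ with a product of operators $A(z)$ applied to $f$. By linearity, we may assume that each $z$ is either $(1,1,1)$ or lies in the plane $Z=\{z_1+z_2+z_3=0\}$. Since $X$ is skew, (5.4) gives
$$\langle B_3,A(z)\Pi f\rangle\equiv-\langle A_3,B(z)\Pi f\rangle\qquad(z\in Z),$$
where $\Pi$ is the product of the remaining factors. For $z,z'\in Z$, we use this three times:
\begin{align*}
\langle B_3,A(z)C(z')\Pi f\rangle&\equiv-\langle A_3,B(z)C(z')\Pi f\rangle\equiv\langle C_3,B(z)A(z')\Pi f\rangle\\
&\equiv-\langle B_3,C(z)A(z')\Pi f\rangle.
\end{align*}
But (5.5) says that $A(z)C(z')f$ is symmetric in $z,z'\in Z$. So the diagram vanishes if two of the $z$'s lie in $Z$.

If at most one does, we may assume that all the $z$'s are fixed by the same transposition, since $Z$ is spanned by vectors with two equal coordinates. That transposition fixes $B_3$ and changes the sign of $f$. The diagram is again zero.
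\end{proof}

\subsection{A lemma on trees}

Consider unitrivalent trees with leaves coloured by $y_1,\dots,y_4$, modulo AS and IHX. Let $t_{ij}=t_{ji}$, for $i\neq j$, be variables. The derivation
$$Dy_i=\sum_{j\neq i}t_{ij}[y_i,y_j]$$
acts on trees one leaf at a time. Inner derivations act as zero.

\begin{lemma}
Let $r\geq3$ be odd and $r+d\leq7$. Let $\Omega$ be a linear map from trees with $r$ leaves to homogeneous polynomials of degree $d$ in the $t_{ij}$, extended linearly over $\Q[t_{ij}]$. Suppose that $\Omega$ vanishes on trees in which some colour occurs at least three times, and that $\Omega(DT)=0$ for all trees $T$ with $r-1$ leaves. Then $\Omega=0$.
\end{lemma}

\begin{proof}
\emph{The case $r=3$.} Put $t_{12}=t_{23}=t_{34}=1$ and the other $t_{ij}=0$. Then $D$ sends $\langle y_1,y_2\rangle$, $\langle y_1,y_3\rangle$, $\langle y_2,y_4\rangle$, $\langle y_3,y_4\rangle$ to the four trees $f(y_a,y_b,y_c)$, up to sign. So $D$ is onto for generic $t$, and $\Omega=0$.

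\smallskip
\emph{The case $r=7$.} Here $d=0$, so $\Omega$ kills the image of the coefficient $D_{ij}$ of each $t_{ij}$ in $D$. After renumbering the colours, it suffices to consider a tree $\langle[y_4,y_1],u\rangle$, where $u$ is a Lie word of degrees $1,2,2$ in $y_1,y_2,y_3$. Modulo trees with a triple colour, $D_{12}+D_{13}$ acts on $\langle y_4,u\rangle$ by replacing $u$ with $[u,y_1]$. The result is $-\langle[y_4,y_1],u\rangle$. Hence $\Omega=0$.

\smallskip
\emph{The case $r=5$.} Here $d\leq2$. For $\{i,a,b,c\}=\{1,2,3,4\}$ put
$$\rho_{iab}=\Omega\langle[y_i,y_a],[y_i,[y_a,y_b]]\rangle,\qquad
\kappa_{iabc}=\Omega\langle[y_i,y_a],[y_i,[y_b,y_c]]\rangle.$$
These values determine $\Omega$. Indeed, some colour $y_i$ is repeated. A tree with exactly two leaves $y_i$ is a combination of trees $M(a,b,c)=\langle y_i,[y_a,[y_b,[y_c,y_i]]]\rangle$, where $a,b,c\neq i$ may coincide. From $M(a,b,c)=-M(c,b,a)$ we get $M(a,b,a)=0$, $\Omega M(a,a,b)=-\rho_{iab}$ and, for distinct $a,b,c$,
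\begin{equation}
2\,\Omega M(a,b,c)=\kappa_{ibca}-\kappa_{iabc}-\kappa_{icab}.
\end{equation}

Fix $i$ and put $e_{ab}=t_{ab}-t_{ib}$. Up to an inner derivation,
$$Dy_i=0,\qquad Dy_a=e_{ab}[y_a,y_b]+e_{ac}[y_a,y_c]+t_{ia}[y_a,y_i].$$
The last term may be ignored on trees which already have two leaves $y_i$. Taking $T=\langle[y_i,y_a],[y_i,y_a]\rangle$ gives $e_{ab}\rho_{iab}+e_{ac}\rho_{iac}=0$. Hence
$$\rho_{iab}=e_{ac}\,\theta_{iabc},\qquad \theta_{iacb}=-\theta_{iabc},$$
with $\theta_{iabc}$ homogeneous of degree $d-1\leq1$. By IHX we have $\rho_{aib}=-\rho_{iab}$, so $\theta_{aibc}=\theta_{iabc}$.

Taking $T=\langle[y_i,y_a],[y_i,y_b]\rangle$ gives
$$e_{bc}(\kappa_{iabc}+e_{ab}\theta_{ibca})=e_{ac}(\kappa_{ibca}+e_{ba}\theta_{iabc}).$$
This equation and its cyclic permutations in $a,b,c$ form a linear system for three $\kappa$'s. Its determinant $e_{ab}e_{bc}e_{ca}-e_{ba}e_{cb}e_{ac}$ is a non-zero polynomial, and its unique solution is
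\begin{equation}
\kappa_{iabc}=-e_{ab}\theta_{ibca}-e_{ac}\theta_{icab}.
\end{equation}
It remains to show that the $\theta$'s vanish.

Take $T=\langle[y_i,y_a],[y_b,y_c]\rangle$. By (5.6), the terms of $DT$ with two leaves $y_i$ contribute
$$C_{iabc}=\tfrac12(2t_{ia}-t_{ib}-t_{ic})\kappa_{iabc}+\tfrac12(t_{ib}-t_{ic})(\kappa_{icab}-\kappa_{ibca})$$
to $\Omega(DT)$. Put
$$Q_{ia}=\bigl((t_{ib}-t_{ia})(t_{ab}-t_{ia})-(t_{ic}-t_{ia})(t_{ac}-t_{ia})\bigr)\theta_{iabc},$$
which depends only on the pair $\{i,a\}$. Substituting (5.7), we find
$$0=C_{1234}+C_{2143}+C_{3412}+C_{4321}=\tfrac32(Q_{13}+Q_{24}-Q_{14}-Q_{23}).$$
By symmetry there are only two coefficients to check. The two occurrences of $\theta_{1234}$ cancel. For $\theta_{1342}$ we may put $t_{13}=0$, since only differences occur. Its coefficient is then $\frac12(t_{14}t_{23}+t_{14}t_{34})-t_{12}t_{23}$ in $C_{1234}$, and $t_{14}t_{34}-\frac12(t_{14}t_{23}+t_{12}t_{23})$ in $C_{3412}$. Permuting the colours, we conclude that
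$$Q_{12}+Q_{34}=Q_{13}+Q_{24}=Q_{14}+Q_{23}.$$

Restrict to the subspace $t_{14}=t_{24}=t_{34}$, where every $Q_{i4}$ is zero. With $\alpha=t_{23}-t_{34}$, $\beta=t_{13}-t_{34}$ and $\gamma=t_{12}-t_{34}$, we obtain
$$(\alpha\beta-\alpha\gamma-\beta\gamma)\,\theta_{1234}=(\alpha\gamma-\alpha\beta-\beta\gamma)\,\theta_{1324}.$$
The two quadrics are coprime and the $\theta$'s have degree $\leq1$. So $\theta_{1234}$ vanishes on this subspace. By symmetry it also vanishes on $t_{13}=t_{23}=t_{34}$. These two subspaces span $\Q^6$, so $\theta_{1234}=0$. The same holds for every ordering of the colours.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}
If $\ell$ is odd and $g\leq7$, then $\PP_{g,\ell}=0$. Hence the logarithms of the Kontsevich integrals of a knot and of its inverse agree through seven loops.
\end{theorem}

\begin{proof}
Suppose not. Fix an odd $\ell$, the least $g\leq7$ with $\PP_{g,\ell}\neq0$, and a linear form $w\neq0$ on $\PP_{g,\ell}$. Among the diagrams on which $w$ is non-zero, let $k$ be the largest number of disjoint cycles, and let $N$ be the least total length of $k$ disjoint cycles. By Lemma 5.1, we have $1\leq k\leq g-3\leq4$.

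The form $w$ is non-zero on some diagram with $k$ wheels of total length $N$. Fix these wheels. Such a diagram is described by the graph outside the wheels, in which the ends attached to the $i$-th wheel are coloured $y_i$. We regard $w$ as a function of this graph, and set it equal to zero unless the whole diagram is connected with $g$ loops and $\ell$ legs. By the choice of $k$, it vanishes unless the graph is a forest.

\smallskip
\emph{Step 1: removing the hairs.} A hair on the forest can be pushed to the coloured leaves by IHX, and then removed by (5.1). The lengths of the wheels do not change. So $w$ is non-zero on some forest without hairs. For such a forest, an Euler characteristic count gives
\begin{equation}
\sum_{\text{trees}}(\text{number of leaves}-1)=g-1\leq6.
\end{equation}

For a tree $T$ and a forest $R$, both without hairs, define $\{T,R\}$ as follows. Sum over all pairs of leaves of the same colour, one in $T$ and one in $R$, the result of the merger
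$$\langle y_i,z\rangle\,\langle y_i,z'\rangle\longmapsto\langle y_i,[z,z']\rangle.$$
The sum over the leaves of $T$ of a hair placed next to that leaf is zero, by (5.2). Remove these hairs by (5.1). The terms which merge two leaves of $T$ cancel in pairs. Hence
\begin{equation}
w\{T,R\}=0.
\end{equation}

\smallskip
\emph{Step 2: triple colours.} We claim that $w$ vanishes on any forest containing a tree with at most seven leaves, three of which have the same colour.

Let the corresponding wheel have length $q+3$, so that $q$ is odd. The three leaves span a tripod, from whose arms hang at most four subtrees. Push them off the third arm by IHX, and symmetrize them on each of the other two arms. The error terms have fewer subtrees.

It is therefore enough to consider the following block, made of the wheel and the tripod. It has $q$ symmetric ends on the wheel, where hairs are now counted as ends. It has $s_1$ and $s_2$ symmetric ends on the first two arms, with $s_1+s_2\leq4$. We show by induction on $s_1+s_2$ that $w$ vanishes whenever these ends are glued, in any order, to a diagram containing the other $k-1$ wheels.

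Suppose $s_1<q$. By the choice of $N$, reordering the edges attached to the cycle of the wheel does not affect $w$. So we may attach the first and third arms next to each other. They then lie on a cycle of length $s_1+3<q+3$ which misses the other wheels. Thus $w$ vanishes, again by the choice of $N$.

Suppose $s_1\geq q$. Apply (5.1) to the hairless wheel $P_{q+3}$. Take for $z$ the first arm, carrying $s_1-1$ ends, and for two of the $a_i$ the other arms. The two terms in which $z$ is bracketed with an arm have $k+1$ disjoint cycles, so $w$ kills them. In each of the other $q+1$ terms, one end has moved to the first arm, where it may be symmetrized by induction. Thus $w$ kills the image of the polarization map
$$S^{q+1}V\otimes S^{s_1-1}V\longrightarrow S^qV\otimes S^{s_1}V,$$
where $V$ is spanned by the labels of the ends. This map is onto if $s_1>q$, by the representation theory of $\mathfrak{sl}_2$.

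The same arguments apply to the second arm. Only the case $s_1=s_2=q$ remains, and then $q=1$. The block now has three ends and three loops. The two polarization relations say that $w$ is antisymmetric in these ends, so we may antisymmetrize the block. By Theorem 2.3, the diagram then lies in the image of $\PP_{g-3,\ell}=0$. This proves the claim.

\smallskip
\emph{Step 3: reduction to one tree.} Call a tree with two leaves a \emph{strut}. Among the hairless forests on which $w$ is non-zero, choose one with the largest number $d$ of struts. It has an odd number of nodes, so it contains a tree with an odd number $r\geq3$ of leaves. By (5.8), $r+d\leq7$. Let $R$ be what is left after removing this tree and all the struts. For trees $T$ with $r$ leaves, put
$$\Omega(T)=w(S^d\,T\,R),\qquad S=\sum_{i\leq j}t_{ij}\langle y_i,y_j\rangle,$$
where products are disjoint unions. Then $\Omega\neq0$. If $T$ has $r-1$ leaves, then
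$$\{T,S^{d+1}R\}=-(d+1)\,S^d\,(DT)\,R+S^{d+1}\{T,R\}.$$
The last term has too many struts to be seen by $w$. So (5.9) gives $\Omega(DT)=0$.

The variables $t_{ii}$ do not occur in $D$. We remove them by replacing $\Omega$ with a non-zero coefficient of a monomial in them. If $k<4$, extend $\Omega$ by zero to trees containing the missing colours; the equation $\Omega(DT)=0$ persists. By Step 2, $\Omega$ satisfies the hypotheses of Lemma 5.2. Hence $\Omega=0$, a contradiction.
\end{proof}

\section{An example and the remaining cases}

\noindent{\bf Example 6.1.} In \cite{L1}, the Borromean rings are separated from their inverse by $CH^{(3)}$. An unmarked invariant which does this is
$$\bigl(1-\mu(12)^2\bigr)\bigl(1-\mu(13)^2\bigr)\bigl(1-\mu(23)^2\bigr)\,\mu(123)\pmod 3.$$
It is zero unless all three linking numbers are divisible by $3$, and in that case $\mu(123)$ is well defined mod $3$. So it is a link invariant, of order at most $8$. Its values on the Borromean rings and on their inverse are $\pm1$ and $\mp1$.

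\medskip

The invariant of Theorem 4.2 is a concordance invariant, because the structured nilpotent quotients of $G$ are. It is not a function of the linking numbers. It was asserted in \cite{Me2} that no such rational finite type invariants exist. That assertion was corrected for links with many components in \cite{MT}, and Theorem 4.2 shows that it already fails for three.

For two components, the rational finite type concordance invariants are indeed polynomials in the linking number \cite{Me2}. So the number three in Theorem 4.2 is optimal among concordance invariants, and Theorem 4.1 has no rational analogue of this kind. Theorem 4.1 answers the question of Duzhin and Karev only with finite coefficients; they posed it in characteristic zero.

For knots, Theorem 5.1 and \cite{Kn} show that a non-zero diagram with an odd number of legs must have $g\geq8$ and $g+\ell\geq14$. To reach eight loops by our method, one would need to treat five colours and $r+d\leq8$ in Lemma 5.2. We have not done this. Our proof also uses characteristic zero throughout, and says nothing about knot invariants with finite coefficients. Over $\Q$, what remains is the following.

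\begin{question}
Is three the least number of components for which rational finite type invariants can distinguish a closed link from its inverse?
\end{question}

\end{document}
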